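# Estimating linear dynamical systems along subspaces: the optimal rate at the unit circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study least squares estimation of the transition matrix of a $D$-dimensional Gaussian linear system from one trajectory of length $N$. For matrices of norm at most one, or slightly above, we bound the error along arbitrary subspaces, with no logarithmic factor and no mixing assumption. For scaled orthogonal systems near the unit circle the error is of order $(D+u)/N$ with probability $1-e^{-u}$, and we show that no estimator does better. This proves both parts of a conjecture of Simchowitz, Mania, Tu, Jordan and Recht, whose upper and lower bounds differ by more than a factor $\sqrt D$. As an application, we show that $D/N$ is the signal strength at which the cointegration rank of a contractive autoregression can be recovered.

## 1 Introduction

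Recovering a matrix $A\in\mathbb R^{D\times D}$ from a trajectory $X_0,\ldots,X_N$ of
$$X_{t+1}=AX_t+W_t,\qquad W_t\sim\mathcal N(0,\Sigma)\ \text{independent},\tag{1}$$
is a basic task in control, time series analysis and reinforcement learning. The usual estimator is ordinary least squares,
$$\hat A:=\operatorname*{argmin}_{A'}\sum_{t=0}^{N-1}\|X_{t+1}-A'X_t\|_2^2 .$$
Given a confidence level $u$, one asks for the smallest $\varepsilon$ such that $\|\hat A-A\|_2\le\varepsilon$ with probability at least $1-e^{-u}$, and whether another estimator admits a smaller one.

The answer depends on the direction in which the error is measured. Along a mode that forgets its past quickly, the error decays like $N^{-1/2}$. Along a mode on the unit circle the state grows, and the error decays like $N^{-1}$. The dependence of this faster rate on $D$ and $u$ has remained open.

The benchmark is the family $A=\rho O$, with $O$ orthogonal, $\Sigma=\mathrm{Id}$ and $X_0=0$. For $\rho$ at or near one, Simchowitz, Mania, Tu, Jordan and Recht [13] proved an upper bound for $\hat A$ and a lower bound for all estimators. At $\rho=1$ these have the orders
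$$\frac{D(\log D+u)}{N},\qquad\text{respectively}\qquad\frac{\sqrt{D+u}}{N}.\tag{2}$$
They conjectured [13, Section 2.2] that for $1-\tilde{\mathcal O}(D/N)\le\rho\le1$ least squares attains the rate $(D+u)/N$ without logarithms, and that their lower bound is too small by the corresponding factor. We prove this conjecture.

Both losses in (2) come from the anisotropy of the sample covariance. For $A=\mathrm{Id}$ the matrix $\sum_tX_tX_t^\top$ has expectation $\binom N2\mathrm{Id}$, yet most of its eigenvalues are of order $N^2/D$. Existing upper bounds pay a logarithm for this spread, and existing lower bounds do not see it.

We follow an idea that Kereta and Klock [7] developed for independent samples. They bound the sample covariance along a pair of subspaces by the size of the data in those subspaces alone. Applied in whitened coordinates, this controls the inverse with no dependence on the condition number. The idea cannot be applied directly to (1), because the whitened sample covariance does not concentrate. We show that it applies once an independent slow component, which occupies only a $D$-dimensional subspace of $\mathbb R^N$, has been split off. Our lower bound is directional as well: it comes from the random subspace along which the sample covariance is small.

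### 1.1 State of the art: upper bounds

Let $\Gamma_k:=\sum_{j<k}A^j\Sigma(A^j)^\top$. For $\Sigma=\mathrm{Id}$, $X_0=0$ and spectral radius at most one, [13, Theorem 2.1] states that
$$\|\hat A-A\|_2\lesssim\sqrt{\frac{L}{N\lambda_{\min}(\Gamma_k)}}\quad\text{if }N\ge CkL,\qquad L:=D(\log D+u)+\log\det(\Gamma_N\Gamma_k^{-1}).\tag{3}$$
The log-determinant, which is the price of the condition number, also appears in analyses based on self-normalized martingales; see the survey [14]. Extensions to explosive modes [3, 12] and to linear restrictions [19] carry logarithmic factors too.

Jedra and Proutiere [5] removed the logarithms for strictly stable systems, under a sample size condition that involves $\sum_j\|A^j\|_2$. For $A=\rho O$ this condition reads $1-\rho\gtrsim(D+u)/N$, so it ends where the conjecture begins. The recent instance-specific bounds of Zhou and Tu [20] concern strictly stable systems or many independent trajectories.

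### 1.2 State of the art: lower bounds

We will use the following result [13, Theorem 2.3]. Let $\Sigma=\mathrm{Id}$, $X_0=0$, $D\ge2$, $u>\log4$ and $\varepsilon\le\rho/2048$. There is a universal $c_0>0$ such that every estimator $\tilde A$ satisfies
$$\sup_{O}\mathbb P_{\rho O}\big(\|\tilde A-\rho O\|_2\ge\varepsilon\big)\ge e^{-u}\qquad\text{if}\qquad N\sum_{j<N}\rho^{2j}\le\frac{c_0(D+u)}{\varepsilon^2}.\tag{4}$$
This bound and the local bounds in [4] rest on Kullback–Leibler divergences, which depend only on the expected sample covariance.

The closest result to ours is due to Tu, Frostig and Soltanolkotabi [16]. They regress a separate response on the states of a marginally stable system, and show that the small eigenvalues of the sample covariance cost an additional dimension factor. In their lower bound the unknown parameter has no influence on the covariates, so it does not transfer to (1).

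### 1.3 Overview and contributions

Set
$$\mathsf r(\rho):=\sqrt{(1-\rho)_+\frac{D+u}{N}}+\frac{D+u}{N}.$$
For $\Sigma=\mathrm{Id}$ and $N\ge C(D+u)$ our results are as follows.

1. In Section 2 we show that if $\|A\|_2\le1+(D+u)/N$, then with probability at least $1-e^{-u}$, simultaneously for all matrices $B$,
$$\|(\hat A-A)B\|_2\lesssim\|\Gamma_k^{-1/2}B\|_2\sqrt{\frac{D+u}{N}},\qquad k\asymp\frac{N}{D+u}.$$
For $A=\rho O$ this gives the error $\mathsf r(\rho)$.
2. In Section 3 we show that $\mathsf r(\rho)$ is the minimax rate over the matrices $\rho O$ for all $1/2\le\rho\le1+c(D+u)/N$. Together with the first result, this proves the conjecture.
3. In Section 4 we derive relative bounds for the singular values of $\hat A-\mathrm{Id}$. They give an estimator of the cointegration rank whose separation condition is optimal in $D$ and $N$.

**Remark 1.** Our proofs use Gaussianity, which is the setting of the conjecture. The upper bound allows any initial state and any invertible $\Sigma$. It is polynomial in the condition number of $\Sigma$, and in general it does not cover Jordan blocks on the unit circle. For badly conditioned systems, bounds like (3) can therefore be better.

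The longer proofs are collected in the Appendix.

### 1.4 General notation

We write $\|\cdot\|_2$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $\sigma_1\ge\sigma_2\ge\ldots$ for singular values. The orthogonal group is $\mathrm O(D)$, and $P_E$ is the orthoprojector onto a subspace $E$. The initial state is independent of the noise, and $\kappa:=\|\Sigma\|_2\|\Sigma^{-1}\|_2$.

For a sequence $(X_t)$, the bold letter $\mathbf X$ denotes the $N\times D$ matrix with rows $X_0^\top,\ldots,X_{N-1}^\top$. Thus $\hat A-A=\mathbf W^\top\mathbf X(\mathbf X^\top\mathbf X)^{-1}$. For a centered Gaussian $N\times D$ matrix $G$ we put
$$s(G)^2:=\sup_{\|v\|_2=1}\|\operatorname{Cov}(Gv)\|_2,\qquad\tau(G)^2:=\sup_{\|v\|_2=1}\mathbb E\|Gv\|_2^2 .$$
The letters $C,c$ denote positive universal constants that may change between occurrences, and $a\lesssim b$ means $a\le Cb$.

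## 2 Least squares estimation along subspaces

Our first tool is a version of the directional bound [7, Lemma 2] for Gaussian matrices with dependent rows. It follows from the Hanson–Wright inequality, used as in [5].

**Lemma 2.** *Let $G,H$ be jointly Gaussian, centered $N\times D$ matrices and let $u\ge1$. Each of the following holds with probability at least $1-e^{-u}$:*
$$\|G^\top H-\mathbb EG^\top H\|_2\lesssim\tau(G)s(H)\sqrt{D+u}+s(G)s(H)(D+u),\tag{5}$$
$$\|G\|_2\lesssim\tau(G)+s(G)\sqrt{D+u}.\tag{6}$$

For a whitened matrix we have $\tau(G)=1$, and (5) gives concentration of $G^\top G$ when $s(G)^2\ll1/(D+u)$. A whitened random walk has $s(G)\asymp1$. The next lemma shows that the trajectory nevertheless contains a damped system with memory of order $k$, and that the two share almost all of their noise.

**Lemma 3.** *Let $\|\Sigma\|_2=1$, $k\in\mathbb N$ and $\|A\|_2^2\le1+1/(\kappa k)$. Define*
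$$A_k:=(\mathrm{Id}+\Sigma/k)^{-1}A,\qquad\Sigma_k:=(\Sigma^{-1}+\mathrm{Id}/k)^{-1}.$$
*Then $\|A_k\|_2\le1-1/(4\kappa k)$, and the trajectory (1) can be realized as $X_t=Y_t+Z_t$, where*

1. *$Y_0=0$ and $Y_{t+1}=A_kY_t+V_t$, with independent $V_t\sim\mathcal N(0,\Sigma_k)$;*
2. *the sequence $(Z_t)$ is independent of $(V_t)$;*
3. *$\mathbf R:=\mathbf W-\mathbf V$ is centered Gaussian, with $s(\mathbf R)\le2$ and $\tau(\mathbf R)\le\sqrt{N/k}$.*

The proof is a completion of squares, familiar from Riccati inequalities in control [18]. Damped copies of a persistent regressor also serve as instruments in [11]. Here the damped system appears only in the analysis.

We need no bound on $\mathbf Z$, which may be very large. Its columns span at most $D$ dimensions of $\mathbb R^N$, and by independence $\mathbf Y$ and $\mathbf V$ are small along this subspace.

**Theorem 4.** *There is a universal constant $C_0\ge3$ with the following property. Let $u\ge1$ and $k\in\mathbb N$ satisfy*
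$$N\ge C_0\kappa^2k(D+u),\qquad\|A\|_2^2\le1+\frac1{\kappa k}.$$
*Then, for any initial state, with probability at least $1-e^{-u}$ we have $\mathbf X^\top\mathbf X\succeq N\Gamma_k/72$ and, for all matrices $B$ with $D$ rows,*
$$\|(\hat A-A)B\|_2\lesssim\|\Gamma_k^{-1/2}B\|_2\sqrt{\frac{\|\Sigma\|_2}{k}}.\tag{7}$$

For $\kappa=1$ and the largest admissible $k$, the quantity $L$ in (3) is thus replaced by $D+u$. Moreover, each mode of a normal system is estimated at its own rate, whatever the other modes are.

**Corollary 5.** *Let $\Sigma$ be a multiple of the identity, $u\ge1$, $N\ge C_0(D+u)$ and $\|A\|_2\le1+(D+u)/N$. With probability at least $1-e^{-u}$ we have*
$$\|\hat A-A\|_2\lesssim\mathsf r(\sigma_D(A)).$$
*If $A$ is normal, then on the same event $\|(\hat A-A)P_{E_\rho}\|_2\lesssim\mathsf r(\rho)$ for all $\rho\ge0$. Here $E_\rho$ is the invariant subspace of the eigenvalues of modulus at least $\rho$.*

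*Proof.* We may take $\Sigma=\mathrm{Id}$. Theorem 4 applies with $k=\lfloor N/(C_0(D+u))\rfloor$, because $\|A\|_2^2\le1+3(D+u)/N\le1+1/k$. Put $\gamma(\rho):=\sum_{j<k}\rho^{2j}$, so that $1/\gamma(\rho)\lesssim1/k+(1-\rho)_+$. We always have $\Gamma_k\succeq\gamma(\sigma_D(A))\mathrm{Id}$. For normal $A$, the matrix $\Gamma_k$ commutes with $P_{E_\rho}$ and is at least $\gamma(\rho)$ on $E_\rho$. Both claims follow from (7). ∎

**Remark 6.** Least squares is equivariant under changes of basis. If $\|T^{-1}AT\|_2\le1$, Theorem 4 therefore applies to $T^{-1}X_t$, with $\kappa$ the condition number of $T^{-1}\Sigma T^{-\top}$. This covers every matrix $A$ whose powers are bounded.

## 3 Minimax lower bounds

In this section $\Sigma=\mathrm{Id}$, $X_0=0$ and $A=\rho O$ with known $\rho$. Since $\|OX_t\|_2$ does not depend on $O$, the likelihood is proportional to
$$\exp\big(\rho\operatorname{tr}(O^\top S)\big),\qquad S:=\sum_{t=0}^{N-1}X_{t+1}X_t^\top.\tag{8}$$
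We first show that if most eigenvalues of $O$ are close to one, then $S$ is small along a subspace of dimension $D/2$. This subspace depends on the data.

**Lemma 7.** *Let $N\ge D\ge64$, $m:=\lfloor D/64\rfloor$ and $|\rho-1|\le m/(2N)$. Assume that at most $D/16$ eigenvalues of $O$ lie at distance more than $m/N$ from $1$. Then with probability at least $0.9$ there is a subspace $E$ with $\dim E\ge D/2$ and $\|P_ES\|_2\lesssim N^2/D$.*

Along such a subspace the posterior cannot concentrate. The proof rotates a set in two opposite directions so that first order terms cancel, a device that Pfister [10] used for lattice spin systems.

**Lemma 8.** *Let $\mu$ be the probability measure on $\mathrm O(D)$ with Haar density proportional to $\exp(\operatorname{tr}(O^\top M))$. Assume $\|P_EM\|_2\le\lambda$ for a subspace $E$ of dimension $p\ge2$, and let $0<\theta\le1$. Then every Borel set $\mathcal B$ of diameter at most $\theta/2$ in the spectral norm satisfies*
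$$\mu(\mathcal B)\le\exp\big(\lambda\theta^2-(p-1)/8\big).$$

With $\lambda\asymp N^2/D$ and $p\asymp D$, the posterior is spread over distances $\theta\asymp D/N$. A separate two-point argument gives the dependence on $u$.

**Theorem 9.** *There is a universal $c>0$ with the following property. Let $D\ge2$, $u\ge2$, $N\ge D+u$ and $|\rho-1|\le c(D+u)/N$. Then every estimator $\tilde A$ satisfies*
$$\sup_{O\in\mathrm O(D)}\mathbb P_{\rho O}\Big(\|\tilde A-\rho O\|_2\ge c\,\frac{D+u}{N}\Big)\ge e^{-u}.$$

At $\rho=1$ this improves (4) by the factor $\sqrt{D+u}$. At $\rho=1+cD/N$, where (4) is exponentially small in $D$, it shows that the growth of the state has not yet improved the worst-case rate. The conjecture follows.

**Corollary 10.** *There are universal $C,c>0$ with the following property. Let $D\ge2$, $u\ge2$, $N\ge C(D+u)$ and $1/2\le\rho\le1+c(D+u)/N$. Then least squares $\hat A$ and an arbitrary estimator $\tilde A$ satisfy*
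$$\sup_{O\in\mathrm O(D)}\mathbb P_{\rho O}\big(\|\hat A-\rho O\|_2>C\,\mathsf r(\rho)\big)\le e^{-u}\le\sup_{O\in\mathrm O(D)}\mathbb P_{\rho O}\big(\|\tilde A-\rho O\|_2\ge c\,\mathsf r(\rho)\big).$$

*Proof.* The first inequality is Corollary 5. If $\rho$ lies in the range of Theorem 9, then $\mathsf r(\rho)\lesssim(D+u)/N$, and that theorem gives the second inequality. Otherwise $1-\rho\gtrsim(D+u)/N$, so that $\mathsf r(\rho)\lesssim\sqrt{(1-\rho)(D+u)/N}$. We then use (4) with $\sum_j\rho^{2j}\le1/(1-\rho)$. Its condition $\varepsilon\le\rho/2048$ holds for $C$ large enough. ∎

By Corollary 5, $\mathsf r(\rho)$ is also the minimax rate over the larger class of all matrices with singular values in $[\rho,1+(D+u)/N]$.

## 4 Application to cointegration rank estimation

The rank of $A-\mathrm{Id}$ is called the cointegration rank of (1). Classical tests for it [6] are calibrated for fixed $D$, and their behavior for $D$ proportional to $N$ is studied in [2, 9]. We consider the estimator that counts the singular values of $\hat A-\mathrm{Id}$ above a threshold.

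If the system has fast modes, a bound on $\|\hat A-A\|_2$ only justifies a threshold of order $\sqrt{D/N}$. However, the error is small along every direction in which $A-\mathrm{Id}$ is small. This gives a relative bound.

**Corollary 11.** *Let $\|A\|_2\le1$, $u\ge1$ and $N\ge C_0\kappa^2(D+u)$. Put $\delta:=C_1\kappa^3(D+u)/N$ for a sufficiently large universal $C_1$. With probability at least $1-e^{-u}$ we have*
$$\big|\sigma_i(\hat A-\mathrm{Id})-\sigma_i(A-\mathrm{Id})\big|\le\tfrac12\sigma_i(A-\mathrm{Id})+\delta\qquad\text{for all }i.$$
*In particular, if all nonzero singular values of $A-\mathrm{Id}$ exceed $4\delta$, then on this event*
$$\#\{i:\sigma_i(\hat A-\mathrm{Id})>\delta\}=\operatorname{rank}(A-\mathrm{Id}).$$

The separation $D/N$ cannot be reduced, even for deciding between rank zero and rank one.

**Proposition 12.** *Let $\Sigma=\mathrm{Id}$, $X_0=0$, $N\ge D\ge2$ and $0<\varepsilon\le cD/N$, for a sufficiently small universal $c$. For every test of $A=\mathrm{Id}$ against $A\in\{\mathrm{Id}-\varepsilon vv^\top:\|v\|_2=1\}$, the two worst-case error probabilities sum to at least $3/4$.*

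## 5 Appendix

### 5.1 Additional technical results

**Lemma 13.** *In the setting of Lemma 3 let $N\ge2k$ and $\Lambda:=\mathbb E\mathbf Y^\top\mathbf Y$. Then*
$$\Lambda\succeq\frac{N}{36}\Gamma_k\qquad\text{and}\qquad s(\mathbf Y\Lambda^{-1/2})^2\le\frac{32\kappa^2k}{N}.$$

*Proof.* Fix $v\in\mathbb R^D$ and put $a_j:=\|(A_k^\top)^jv\|_2$ and $b_j:=\|\Sigma^{1/2}(A_k^\top)^jv\|_2$. Since $Y_t=\sum_{j<t}A_k^jV_{t-1-j}$ and $\Sigma_k\succeq\Sigma/2$, we have
$$v^\top\Lambda v\ge\frac12\sum_{j=0}^{N-2}(N-1-j)\,b_j^2.\tag{9}$$

For the first claim, use $A-A_k=\Sigma A_k/k$ to write
$$(A^\top)^i=(A_k^\top)^i+\frac1k\sum_{j<i}(A^\top)^{i-1-j}A_k^\top\Sigma(A_k^\top)^j .$$
For $j\le k$ we have $\|A^j\|_2\le(1+1/k)^{k/2}\le2$. Hence $\|\Sigma^{1/2}(A^\top)^iv\|_2\le b_i+\frac2k\sum_{j<k}b_j$ for $i<k$. It follows that $v^\top\Gamma_kv\le9\sum_{j<k}b_j^2$. By (9), we also have $v^\top\Lambda v\ge\frac N4\sum_{j<k}b_j^2$.

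For the second claim, let all sums run over $0\le j\le N-2$. The linear map that takes the standardized noise to $\mathbf Yv$ is a sum over the lags $j$ of maps of norm at most $a_j$. Since $a_{j+1}\le(1-1/(4\kappa k))a_j$, we get
$$\|\operatorname{Cov}(\mathbf Yv)\|_2\le\Big(\sum_ja_j\Big)^2\le2\sum_ja_j\sum_{i\ge j}a_i\le8\kappa k\sum_ja_j^2 .$$
On the other hand $b_j^2\ge a_j^2/\kappa$, and both $a_j^2$ and $N-1-j$ are nonincreasing. Chebyshev's sum inequality and (9) give $v^\top\Lambda v\ge\frac{N}{4\kappa}\sum_ja_j^2$. Dividing the two bounds proves the claim. ∎

**Lemma 14.** *Let $\beta>0$, and let $\pi$ be the probability measure on $\mathrm O(D)$ with Haar density proportional to $\exp(\beta\operatorname{tr}O)$. Then $\pi(\|O-\mathrm{Id}\|_F^2>25D^2/\beta)\le0.1$.*

*Proof.* The density is proportional to $\exp(-\beta\|O-\mathrm{Id}\|_F^2/2)$. Put $r:=D/\sqrt\beta$, and let $h(x)$ be the Haar measure of $\{\|O-\mathrm{Id}\|_F\le x\}$.

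By comparing volumes in $\mathbb R^{D^2}$, a maximal $r$-separated subset of $\{\|O-\mathrm{Id}\|_F\le jr\}$ has at most $(2j+1)^{D^2}$ points. Invariance then gives $h(jr)\le(2j+1)^{D^2}h(r)$. The normalizing constant is at least $e^{-D^2/2}h(r)$. Summing over the shells $jr<\|O-\mathrm{Id}\|_F\le(j+1)r$, we obtain
$$\pi(\|O-\mathrm{Id}\|_F>5r)\le\sum_{j\ge5}\big((2j+3)e^{(1-j^2)/2}\big)^{D^2}\le0.1 .\qquad∎$$

### 5.2 Proofs for Section 2

*Proof of Lemma 2.* Fix unit vectors $v,w$, and write $Gv=Fg$ and $Hw=F'g$ for a standard Gaussian vector $g$. Then
$$\|F^\top F'\|_F\le\tau(G)s(H),\qquad\|F^\top F'\|_2\le s(G)s(H).$$
By the Hanson–Wright inequality [17, Theorem 6.2.1], with probability at least $1-2e^{-x}$ the variable $\langle Gv,Hw\rangle=g^\top F^\top F'g$ is within
$$C\big(\tau(G)s(H)\sqrt x+s(G)s(H)x\big)$$
of its mean. The spectral norm is at most twice the maximum of the bilinear form over a $1/4$-net of the sphere, and there is such a net with at most $9^D$ points. A union bound with $x=u+1+2D\log9$ proves (5). Taking $H=G$ and using $\|\mathbb EG^\top G\|_2=\tau(G)^2$ gives (6). ∎

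*Proof of Lemma 3.* Since $\Sigma\succeq\mathrm{Id}/\kappa$, we have
$$\|A_k\|_2\le\Big(1+\frac1{\kappa k}\Big)^{-1/2}\le1-\frac1{4\kappa k},\qquad A^\top(\mathrm{Id}+\Sigma/k)^{-1}A\preceq\mathrm{Id}.$$
Write $\|x\|_M^2:=x^\top Mx$. Completing the square in $y$ gives
$$\|y-Ax\|_{\Sigma^{-1}}^2+\frac{\|y\|_2^2}{k}=\|y-A_kx\|_{\Sigma_k^{-1}}^2+\frac1kx^\top A^\top(\mathrm{Id}+\Sigma/k)^{-1}Ax .$$
The last term is at most $\|x\|_2^2/k$. Summing along any path with $y_0=0$ yields
$$\sum_{t<N}\|y_{t+1}-Ay_t\|_{\Sigma^{-1}}^2\le\sum_{t<N}\|y_{t+1}-A_ky_t\|_{\Sigma_k^{-1}}^2.\tag{10}$$

Define $(Y_t)$ as in the statement, independently of $X_0$, and put $U_t:=Y_{t+1}-AY_t$. The right side of (10) is the quadratic form of the precision matrix of $(Y_1,\ldots,Y_N)$. The map from this vector to $U:=(U_0,\ldots,U_{N-1})$ is linear and invertible. Hence (10) says that $\operatorname{Cov}(U)\preceq\mathrm{Id}_N\otimes\Sigma$.

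Let $U'$ be a centered Gaussian vector with covariance $\mathrm{Id}_N\otimes\Sigma-\operatorname{Cov}(U)$, independent of everything else. Set
$$W_t:=U_t+U_t',\qquad Z_0:=X_0,\qquad Z_{t+1}:=AZ_t+U_t' .$$
The $W_t$ are independent with law $\mathcal N(0,\Sigma)$, and $X_t:=Y_t+Z_t$ solves (1). This gives the first two properties.

Finally, $R_t=W_t-V_t=(A_k-A)Y_t+U_t'$ is independent of $V_t$. Therefore $\operatorname{Cov}(R_t)=\Sigma-\Sigma_k\preceq\mathrm{Id}/k$, and $\tau(\mathbf R)^2\le N/k$. Also $s(\mathbf R)\le s(\mathbf W)+s(\mathbf V)\le2$. ∎

*Proof of Theorem 4.* Rescaling the trajectory does not change $\hat A$, so we may assume $\|\Sigma\|_2=1$. We use the realization from Lemma 3.

Let $G:=\mathbf Y\Lambda^{-1/2}$, and let $\Pi$ be the orthoprojector onto the column space of $\mathbf Z$. Then $\mathbb EG^\top G=\mathrm{Id}$ and $\tau(G)=1$. Lemma 13 gives $s(G)^2(D+u)\le32/C_0$. Moreover $\mathbb EG^\top\mathbf V=0$, because $Y_t$ is independent of $V_t$.

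Conditionally on $\mathbf Z$, the projector $\Pi$ is fixed and has rank at most $D$, while the law of $(G,\mathbf V)$ is unchanged. Under this conditional law,
$$s(\Pi G)\le s(G),\qquad\tau(\Pi G)\le\sqrt D\,s(G),\qquad s(\Pi\mathbf V)\le1,\qquad\tau(\Pi\mathbf V)\le\sqrt D .$$
We apply Lemma 2 five times, with $u+2$ in place of $u$. For $C_0$ large enough, with probability at least $1-e^{-u}$ we have
$$\|G^\top G-\mathrm{Id}\|_2\le\tfrac14,\qquad\|\Pi G\|_2\le\tfrac14,$$
$$\|G^\top\mathbf V\|_2\lesssim\sqrt{D+u},\qquad\|\Pi\mathbf V\|_2\lesssim\sqrt{D+u},\qquad\|\mathbf R\|_2\lesssim\sqrt{N/k}.$$
The last bound uses $D+u\le N/k$. We work on this event from now on.

Put $\tilde G:=(\mathrm{Id}-\Pi)G$. Then $\tilde G^\top\tilde G\succeq(\frac34-\frac1{16})\mathrm{Id}\succeq\frac12\mathrm{Id}$. Since $(\mathrm{Id}-\Pi)\mathbf X=\tilde G\Lambda^{1/2}$, Lemma 13 gives
$$\mathbf X^\top\mathbf X\succeq\tfrac12\Lambda\succeq N\Gamma_k/72.\tag{11}$$

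Let $P$ be the orthoprojector onto the column space of $\mathbf X$. This space lies in the orthogonal sum of the column spaces of $\mathbf Z$ and $\tilde G$. Therefore
$$\|P\mathbf V\|_2\le\|\Pi\mathbf V\|_2+\sqrt2\,\|\tilde G^\top\mathbf V\|_2\le\|\Pi\mathbf V\|_2+\sqrt2\big(\|G^\top\mathbf V\|_2+\|\Pi G\|_2\|\Pi\mathbf V\|_2\big)\lesssim\sqrt{D+u}.$$
It follows that $\|P\mathbf W\|_2\le\|P\mathbf V\|_2+\|\mathbf R\|_2\lesssim\sqrt{N/k}$. Together with (11), this gives
$$\|(\hat A-A)\Gamma_k^{1/2}\|_2\le\|P\mathbf W\|_2\,\|(\mathbf X^\top\mathbf X)^{-1/2}\Gamma_k^{1/2}\|_2\lesssim k^{-1/2},$$
which implies (7) for every $B$. ∎

### 5.3 Proofs for Section 3

*Proof of Lemma 7.* Let $F\subset\mathbb R^D$ be the invariant subspace of $O$ that belongs to the eigenvalues within distance $m/N$ of $1$. It has codimension at most $D/16$, and $\|(A-\mathrm{Id})|_F\|_2\le3m/(2N)$. The projections $x_t:=P_FX_t$ and $w_t:=P_FW_t$ satisfy $x_{t+1}=Ax_t+w_t$.

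Let $z_j:=e^{2\pi\mathrm ij/N}$ for $-N/2<j\le N/2$, and put
$$\hat x_j:=N^{-1/2}\sum_{t=1}^Nz_j^{-t}x_t,\qquad\hat w_j:=N^{-1/2}\sum_{t=0}^{N-1}z_j^{-t}w_t .$$
Since $x_0=0$ and $z_j^N=1$, we have
$$(z_j-A)\hat x_j=\hat w_j-N^{-1/2}Ax_N.\tag{12}$$
For $|j|>m$ we have $|z_j-1|\ge4|j|/N\ge2\|(A-\mathrm{Id})|_F\|_2$. On the complexification of $F$ we can thus expand
$$(z_j-A)^{-1}=\sum_{\ell\ge0}(z_j-1)^{-\ell-1}(A-\mathrm{Id})^\ell .$$
The sum has norm at most $N/(2|j|)$, and its tail over $\ell\ge m$ has norm at most $2^{-m}N/(2|j|)$.

Let $Q$ be the orthoprojector onto the vectors in $F$ that are orthogonal to $(A-\mathrm{Id})^\ell Ax_N$ for all $\ell<m$. By (12), for $|j|>m$,
$$\|Q\hat x_j\|_2\le\frac{N}{2|j|}\big(\|\hat w_j\|_2+2^{-m}N^{-1/2}\|Ax_N\|_2\big).$$
Here $\mathbb E\|\hat w_j\|_2^2\le D$ and $\mathbb E\|Ax_N\|_2^2\le DN\max(1,\rho)^{2N}\le DNe^m$. Since $e<4$ and $m\ge D/128$, we get
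$$\mathbb E\sum_{|j|>m}\|Q\hat x_j\|_2^2\le\sum_{|j|>m}\frac{DN^2}{j^2}\le256N^2 .$$

Let $\mathbf X_+$ have rows $X_1^\top,\ldots,X_N^\top$. Split it into $\mathbf X_+(\mathrm{Id}-Q)$, the frequencies $|j|\le m$ of $\mathbf X_+Q$, and the remaining frequencies of $\mathbf X_+Q$. The first two parts have total rank at most $D/16+m+(2m+1)\le D/8$. By Parseval's identity and Markov's inequality, with probability at least $0.9$ the third part has squared Frobenius norm at most $2560N^2$.

On this event $\sigma_{r+1}(\mathbf X_+)^2\lesssim N^2/D$ for $r:=\lfloor D/4\rfloor$. The same holds for $\mathbf X$, because $\mathbf X^\top\mathbf X\preceq\mathbf X_+^\top\mathbf X_+$. Since $S=\mathbf X_+^\top\mathbf X$, we conclude that
$$\sigma_{2r+1}(S)\le\sigma_{r+1}(\mathbf X_+)\,\sigma_{r+1}(\mathbf X)\lesssim N^2/D .$$
Let $E$ be the span of the last $D-2r$ left singular vectors of $S$. ∎

*Proof of Lemma 8.* Fix a unit vector $e\in E$. For a unit vector $v\in E$ orthogonal to $e$, let $\Omega_v$ be the rotation by $\theta$ in the plane spanned by $e$ and $v$, with $\Omega_ve=e\cos\theta+v\sin\theta$.

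Let $\mathcal P$ be a maximal set of such vectors $v$ that is symmetric under $v\mapsto-v$ and has pairwise distances at least $1$. By maximality, the caps $\{w:\langle w,v\rangle>1/2\}$ with $v\in\mathcal P$ cover the unit sphere of $E\cap e^\perp$. Each cap has normalized measure at most $e^{-(p-1)/8}$ by [1, Lemma 2.2]. Thus $|\mathcal P|\ge e^{(p-1)/8}$.

The sets $\Omega_v\mathcal B$, $v\in\mathcal P$, are disjoint. Indeed, $\Omega_vO=\Omega_{v'}O'$ with $v\ne v'$ implies
$$\|O-O'\|_2=\|\Omega_v-\Omega_{v'}\|_2\ge\sin\theta>\theta/2 .$$

Next, $\frac12(\Omega_v+\Omega_{-v})=\mathrm{Id}-(1-\cos\theta)P_v$, where $P_v$ projects onto the plane of rotation. This plane lies in $E$, so $|\operatorname{tr}(O^\top P_vM)|\le2\lambda$ for all $O\in\mathrm O(D)$. Invariance of the Haar measure and convexity of the exponential now give
$$\tfrac12\big(\mu(\Omega_v\mathcal B)+\mu(\Omega_{-v}\mathcal B)\big)\ge e^{-2\lambda(1-\cos\theta)}\mu(\mathcal B)\ge e^{-\lambda\theta^2}\mu(\mathcal B).$$
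Summing over $v\in\mathcal P$ yields $1\ge|\mathcal P|e^{-\lambda\theta^2}\mu(\mathcal B)$. ∎

*Proof of Theorem 9.* We distinguish two cases.

*Case 1: $D\ge64$ and $D\ge u$.* For $c$ small enough we have $|\rho-1|\le m/(2N)$, where $m=\lfloor D/64\rfloor$. Draw $O$ from the prior of Lemma 14 with
$$\beta:=400DN^2/m^2\lesssim N^2/D .$$
With probability at least $0.9$ we have $\|O-\mathrm{Id}\|_F^2\le\frac D{16}(m/N)^2$, and then $O$ satisfies the assumption of Lemma 7. Hence, with probability at least $0.8$, the data admit a subspace $E$ as in that lemma.

By (8), the posterior is the measure $\mu$ of Lemma 8 with $M=\beta\,\mathrm{Id}+\rho S$. For such data we have $\|P_EM\|_2\le\lambda:=C'N^2/D$, with a universal $C'\ge1$. Choose $\theta:=D/(8\sqrt{C'}N)$. Then $\lambda\theta^2=D/64$, while $(\dim E-1)/8\ge D/32$.

The set $\{O:\|\tilde A-\rho O\|_2<\rho\theta/4\}$ has diameter at most $\theta/2$. By Lemma 8 its posterior mass is at most $e^{-D/64}\le e^{-1}$. Averaging over the data, we obtain
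$$\mathbb P\big(\|\tilde A-\rho O\|_2\ge\rho\theta/4\big)\ge0.8-e^{-1}\ge e^{-u}.$$
This proves the claim, since $\rho\theta\gtrsim(D+u)/N$.

*Case 2: $D<64$ or $D<u$.* Now $D+u\le33u$. Put $\theta:=u/(112N)$, so that $|\rho-1|\le\theta$ for $c$ small enough. Let $A_\pm$ be $\rho$ times the rotation by $\pm\theta$ in the first two coordinates, and let $p_\pm$ be the corresponding densities of the trajectory. Then $\|A_+-A_-\|_2=2\rho\sin\theta$.

Write $\mathbb E_a$ for the expectation under the scalar system $x_{t+1}=ax_t+w_t$, with $x_0=0$ and standard noise. Applying the parallelogram identity in the exponent gives
$$\int\sqrt{p_+p_-}=\big(\mathbb E_ae^{-f}\big)^2,\qquad a:=\rho\cos\theta,\qquad f:=\frac{\rho^2\sin^2\theta}{2}\sum_{t<N}x_t^2 .$$
Change the measure to the damped coefficient $a':=1-\theta$. We have $|a-a'|\le3\theta$, $\rho\sin\theta\le2\theta$ and $\mathbb E_{a'}x_t^2\le1/\theta$. Jensen's inequality gives
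$$-\log\mathbb E_ae^{-f}\le\mathbb E_{a'}\Big[\frac{(a-a')^2}{2}\sum_{t<N}x_t^2+f\Big]\le7N\theta .$$
By Le Cam's inequality [15, Lemma 2.3],
$$\int\min(p_+,p_-)\ge\frac12\Big(\int\sqrt{p_+p_-}\Big)^2\ge\frac12e^{-28N\theta}=\frac12e^{-u/4}.$$
The two events $\|\tilde A-A_\pm\|_2<\rho\sin\theta$ are disjoint. Under one of the two systems, the error is therefore at least $\rho\sin\theta$ with probability at least $\frac14e^{-u/4}\ge e^{-u}$. Since $\rho\sin\theta\gtrsim(D+u)/N$, the proof is complete. ∎

### 5.4 Proofs for Section 4

*Proof of Corollary 11.* Assume $\|\Sigma\|_2=1$, and apply Theorem 4 with $k=\lfloor N/(C_0\kappa^2(D+u))\rfloor$. Let $v$ be a unit vector and put $d:=\|(\mathrm{Id}-A)v\|_2\le2$. For any $y\in\mathbb R^D$ and $j\ge0$,
$$\langle v,y\rangle=\langle v,(A^\top)^jy\rangle+\sum_{i<j}\langle(\mathrm{Id}-A)v,(A^\top)^iy\rangle .$$
Average this identity over $j<\ell$, where $\ell\le k$. The Cauchy–Schwarz inequality and $\Sigma\succeq\mathrm{Id}/\kappa$ give
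$$|\langle v,y\rangle|\le(\ell^{-1/2}+d\,\ell^{1/2})\sqrt{\kappa\,y^\top\Gamma_ky}.$$
Choosing $\ell=\min(k,\lceil1/d\rceil)$, with $\ell=k$ if $d=0$, we get $\|\Gamma_k^{-1/2}v\|_2\lesssim\sqrt\kappa\,(k^{-1/2}+d^{1/2})$. By (7), simultaneously for all unit vectors $v$,
$$\|(\hat A-A)v\|_2\le C\Big(\frac{\sqrt\kappa}{k}+\sqrt{\frac{\kappa d}{k}}\Big)\le\frac12\|(A-\mathrm{Id})v\|_2+\delta .$$
The Courant–Fischer theorem transfers this to the singular values. The statement on the rank follows at once. ∎

*Proof of Proposition 12.* We use the second moment method, with $v$ uniform on the sphere. We may assume $\varepsilon\le1/2$.

Under the null hypothesis the increments $X_{t+1}-X_t$ are independent standard Gaussians. Under the alternative only their components along $v$ change. These have covariance $TT^\top$, where
$$T:=(\mathrm{Id}-J)(\mathrm{Id}-qJ)^{-1},\qquad q:=1-\varepsilon,$$
and $J$ is the $N\times N$ lower shift. The Toeplitz matrix $T$ satisfies
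$$\|T\|_2\le\sup_{|z|=1}\frac{|1-z|}{|1-qz|}=\frac{2}{1+q}\le\frac43,\qquad\|\mathrm{Id}-T\|_F^2\le\frac{N\varepsilon^2}{1-q^2}\le N\varepsilon .$$
Hence the eigenvalues $\lambda_j$ of $TT^\top$ lie in $(0,2)$, and
$$\sum_j(1-\lambda_j)^2\le(1+\|T\|_2)^2\|\mathrm{Id}-T\|_F^2\le6N\varepsilon .$$

Let $L_v$ be the likelihood ratio, and put $\xi:=\langle v,v'\rangle$ for an independent copy $v'$ of $v$. Diagonalizing $TT^\top$ reduces $\mathbb E_{\mathrm{Id}}L_vL_{v'}$ to a product of bivariate Gaussian integrals, which gives
$$\mathbb E_{\mathrm{Id}}L_vL_{v'}=\prod_j\big(1-\xi^2(1-\lambda_j)^2\big)^{-1/2}\le(1-\xi^2)^{-3N\varepsilon}.$$
The inequality uses $1-\xi^2x\ge(1-\xi^2)^x$ for $x\in[0,1]$.

The variable $1-\xi^2$ has the law $\mathrm{Beta}(\frac{D-1}2,\frac12)$. In terms of the Beta function,
$$\mathbb E(1-\xi^2)^{-(D-1)/4}=\frac{\mathrm B(\frac{D-1}4,\frac12)}{\mathrm B(\frac{D-1}2,\frac12)}\le C,$$
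since the ratio converges to $\sqrt2$ as $D\to\infty$. By Jensen's inequality, for $c$ small enough,
$$\mathbb E(1-\xi^2)^{-3N\varepsilon}\le C^{12N\varepsilon/(D-1)}\le\tfrac54 .$$
The $\chi^2$-divergence of the mixture from the null law is thus at most $1/4$. Their total variation distance is then at most $1/4$, which proves the claim. ∎
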